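# Viscous fluid acceleration in modified gravity: a sharp no-hair theorem for tilted Bianchi universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a bulk viscous fluid forces late time acceleration in linear $f(R,T)$ gravity. The viscous pressure obeys a causal relaxation law, the space-time is any Bianchi model of type I–VIII, and the fluid may be tilted and rotating. No scale factor is assumed and there is no cosmological constant. We prove that the outcome is decided by the low density limit of $\xi/\sqrt\rho$, where $\xi$ is the viscous coefficient. Above an explicit threshold, every expanding solution loses its shear, curvature and tilt, and accelerates with an explicit final equation of state. At or below the threshold, no solution keeps its deceleration parameter under a negative constant. General Relativity is included as a special case.

## I. Introduction

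Supernova observations show that the expansion of the Universe is speeding up [1]. Two alternatives to a cosmological constant are a change in the gravitational action and the negative pressure of a bulk viscous fluid. They are often combined in the $f(R,T)$ gravity of Harko et al. [2], whose action is

$$S=\frac1{16\pi}\int f(R,T)\sqrt{-g}\,d^4x+\int\mathcal L_m\sqrt{-g}\,d^4x .$$

Take $T_{ij}=(\rho+\bar p)u_iu_j-\bar p\,g_{ij}$ and $\mathcal L_m=-\bar p$, where $\bar p$ is the total pressure. For linear $f$ the field equations are

$$R_{ij}-\tfrac12Rg_{ij}=(\epsilon+P)u_iu_j-Pg_{ij},\qquad \epsilon=\beta(\rho-\eta\bar p),\quad P=\beta(\bar p-\eta\rho).\tag{1}$$

The trace term thus amounts to a redefinition of the source, as Fisher and Carlson [3] have stressed. For $f=\mu(R+T)$ one has $\beta=8\pi/\mu+3/2$ and $\eta=1/(2\beta)$. For $f=R+2\lambda T$ one has $\beta=8\pi+3\lambda$ and $\eta=\lambda/\beta$. We assume $\beta>0$ and $|\eta|<1$, that is, $(8\pi+\mu)/\mu>0$ or $\lambda>-2\pi$ respectively. General Relativity (GR) is the case $\lambda=0$.

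Singh and Kumar [4] found isotropic viscous solutions in this theory. Tarai et al. [5] studied a Bianchi VI model with $\bar p=p-\xi\theta$, where $\theta$ is the fluid expansion. They prescribed a hybrid scale factor and a fixed ratio of expansion rates, and reported quintessence behaviour at late times. Saddiki et al. [6] have recently fitted isotropic viscous models to DESI data.

The first order (Eckart) law used in these works is acausal and unstable, as shown by Hiscock and Lindblom [7]. Israel and Stewart [8] repaired it with a relaxation time, and Bemfica et al. [9] gave the nonlinear causality condition. Maartens and Méndez [10] and Gavassino [11] have proposed extensions far from equilibrium.

An explanation of the acceleration should not depend on special initial data. Wald [12] proved that a cosmological constant isotropizes all expanding Bianchi models other than type IX, and Kitada and Maeda [13] treated power-law inflation. The velocity of a fluid relative to the homogeneous slices, called its tilt, is more delicate. Goliath and Ellis [14] and Krishnan et al. [15] showed that it can grow during acceleration. Coley and Hervik [16] proved that it decays for a perfect fluid with constant $0<1+p/\rho\le6/7$, and deduced a no-hair theorem for $1+p/\rho<2/3$.

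For causal viscous fluids, van den Hoogen and Coley [17] analysed untilted type V. Shogin et al. [18] found viscosity thresholds for local stability in untilted types IV and V, and conjectured global attraction on numerical grounds. We know of no global result for a tilted viscous fluid that itself drives the acceleration, even in GR.

We prove such a result here, with the exact threshold. Section II sets up the equations and explains why two assumptions of [5] must be replaced. Section III states and proves the theorem and derives the late time rates. Section IV discusses the results.

## II. Formulation of the Basic Equations

**The fluid.** Let $p=\omega\rho$ with $0\le\omega<1$, and $\bar p=p+\Pi$. The viscous pressure obeys

$$\tau\,u^i\nabla_i\Pi+\Pi=-\xi(\rho)\,\theta\,\frac{\rho+\bar p}{\rho+p},\qquad \tau=\frac{\xi}{c_b^2(\rho+p)},\tag{2}$$

where $\theta=\nabla_iu^i$ and $c_b>0$ is constant. For slow flows near equilibrium this reduces to $\bar p=p-\xi\theta$. It is a relativistic form of the Mandelstam–Leontovich relaxation law [19], with the usual relation between $\tau$ and $\xi$ [20].

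The last factor in the first equation is dictated by causality. With a right side $-(\xi+\xi_1(\rho)\Pi)\theta$, the squared signal speed contains $(\xi+\xi_1\Pi)/[\tau(\rho+\bar p)]$. This stays bounded as $\rho+\bar p\to0$ only if $\xi_1=\xi/(\rho+p)$.

Put $h=\epsilon+P$, $y=h/\epsilon$ and $D(y)=1-\eta+\eta y$. Inverting (1) gives

$$\rho=\frac{\epsilon D(y)}{\beta(1-\eta^2)},\qquad \omega_{\rm eff}\equiv\frac{\bar p}{\rho}=-1+\frac{(1+\eta)y}{D(y)}.\tag{3}$$

Define

$$\gamma=\frac{(1-\eta)(1+\omega)}{1-\eta\omega},\qquad \kappa=\gamma+\frac{(1+\eta)c_b^2}{1-\eta\omega},\qquad V=\epsilon-\frac h\kappa .$$

Then $h=\beta(1-\eta)(\rho+\bar p)$ and $h-\gamma\epsilon=\beta(1-\eta^2)\Pi/(1-\eta\omega)$. The contracted Bianchi identity gives $u^i\nabla_i\epsilon=-h\theta$, so (2) becomes

$$u^i\nabla_ih=-\kappa h\theta+\frac{\gamma\epsilon-h}{\tau},\qquad u^i\nabla_iV=-\frac{\gamma\epsilon-h}{\kappa\tau}.\tag{4}$$

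Up to undifferentiated terms $u^i\nabla_iP=-(\kappa-1)h\theta$, so the squared signal speed is $\kappa-1$ in every state. We make three assumptions.

- **(A1)** $1<\kappa<2$, so the signal speed is real and subluminal.
- **(A2)** $\gamma>2/3$, so the fluid would not accelerate without viscosity. This is automatic in GR and for $\mu>0$.
- **(A3)** $\xi$ is positive and $C^1$ on $(0,\infty)$, it is bounded as $\rho\to0$, and $L=\lim_{\rho\to0}\xi/\sqrt\rho$ exists in $[0,\infty]$.

A state is *admissible* if $h>0$ and $V>0$, or equivalently $\epsilon>0$ and $0<y<\kappa$. Every state with $\rho>0$ and $-\rho<\bar p\le p$ is admissible. On admissible states $\rho/\epsilon$ lies between two positive constants. The entropy density $\mathcal S=h^{1/\kappa}V^{1/\gamma-1/\kappa}$ obeys the second law exactly, since (4) gives

$$\nabla_i(\mathcal Su^i)=\frac{\mathcal S\,(\gamma-y)^2}{\gamma\tau\,y(\kappa-y)}\ge0 .$$

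As in Wald's theorem, we also allow a further homogeneous source $X_{ij}$ on the right of (1). It is divergence free and satisfies the dominant and strong energy conditions, and is otherwise arbitrary.

**The geometry.** The metric is $ds^2=dt^2-\mathsf g_{IJ}(t)e^Ie^J$, where $e^I$ are invariant one-forms of Bianchi type I–VIII. Let $\ell$ be the mean scale factor, with $\ell(0)=1$. Put $H=\dot\ell/\ell$ and $q=-1-\dot H/H^2$. A prime denotes $d/dN$, where $N=\ln\ell$.

Let $\sigma_{IJ}$ be the shear of the slices and $\mathbf a$ the vector part of the structure constants. An invariant spatial vector $\mathbf Y$ has divergence $-2\mathbf a\cdot\mathbf Y$. In these types ${}^3R\le-6|\mathbf a|^2$, and ${}^3R<0$ except possibly in types I and VII$_0$ [12, 21]. Set

$$\Sigma^2=\frac{\sigma_{IJ}\sigma^{IJ}}{6H^2},\qquad K=-\frac{{}^3R}{6H^2},\qquad A=\frac{|\mathbf a|}{H},$$

with $\Sigma\ge0$. Thus $K\ge A^2$.

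The fluid has velocity $v\hat{\mathbf v}$ relative to the slices, with $|\hat{\mathbf v}|=1$, $0\le v<1$ and $\Gamma=(1-v^2)^{-1/2}$. Normal observers measure the momentum density, energy density and mean pressure

$$M=h\Gamma^2v,\qquad E=\epsilon+Mv,\qquad P_n=P+\tfrac13Mv .$$

The corresponding quantities for $X_{ij}$ satisfy $|P_X|\le E_X$ and $E_X+3P_X\ge0$. The Hamiltonian constraint and the Raychaudhuri equation are

$$\Sigma^2+K+\frac{E+E_X}{3H^2}=1,\qquad q=2\Sigma^2+\frac{E+3P_n+E_X+3P_X}{6H^2}.\tag{5}$$

Together they give

$$1+q=3\Sigma^2+K+\frac{h+\frac43Mv+E_X+P_X}{2H^2}.\tag{6}$$

Write $\Sigma_v=\sigma_{IJ}\hat v^I\hat v^J/H$ and $A_v=\mathbf a\cdot\hat{\mathbf v}/H$, so that $|\Sigma_v|\le2\Sigma$ and $|A_v|\le A\le1$. Energy conservation, and momentum conservation contracted with $\hat{\mathbf v}$, read

$$E'=-3(E+P_n)-M(v\Sigma_v-2A_v),\qquad M'=-(4+\Sigma_v-2vA_v)M .\tag{7}$$

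Hence $M$ vanishes either identically or nowhere.

Finally, define

$$\Theta=3-2vA_v\in[1,5],\qquad B=h\Gamma^\kappa .$$

The fluid expansion is $\theta=\Gamma H(\Theta+\Gamma'/\Gamma)$. The variable $B$ absorbs the derivative of $\Gamma$, and (4) becomes

$$B'=-\kappa\Theta B+\Gamma^{\kappa-1}\frac{\epsilon(\gamma-y)}{\tau H},\qquad V'=-\frac{\epsilon(\gamma-y)}{\kappa\Gamma\tau H}.\tag{8}$$

Because $y<\kappa<2$, admissible states satisfy

$$M\le E,\qquad V\le\epsilon\le E\le3H^2(1-A^2),\qquad B\le h\Gamma^2\le2E,\qquad v\le M/B .\tag{9}$$

**Two assumptions that cannot be kept.** The metric of [5] is

$$ds^2=dt^2-C_1^2dx^2-C_2^2e^{2x}dy^2-C_3^2e^{-2x}dz^2,\tag{10}$$

with $H_I=\dot C_I/C_I$. Without tilt $H_2=H_3$, and isotropy of the pressure requires

$$\frac{d}{dt}(H_1-H_3)+3H(H_1-H_3)=\frac2{C_1^2}.$$

If $H_1=kH_3$ with $0<k\ne1$, the left side is $3\frac{k-1}{k+2}(\dot H+3H^2)$. For the hybrid scale factor $e^{a_0t}t^{b_0}$ with $a_0>0$, this tends to a nonzero constant, while the right side tends to zero. Both sides are analytic, so they agree on no interval. The prescribed expansion of [5] therefore does not solve all the field equations.

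The Eckart law must also be replaced once tilt is allowed. The following is a nonlinear instance of the instability found in [7].

**Proposition.** *Let $\Pi=-\xi\theta$ with constant $\xi>0$, and let $X_{ij}=0$. Arbitrarily close to any untilted expanding data for (10) with $h=h_0>0$, there are tilted data whose scalar curvature diverges in finite time.*

*Proof.* Here $\mathbf a=0$ and $h=\gamma\epsilon-\zeta\theta$ for a constant $\zeta>0$. Thus

$$\zeta\dot\Gamma=\gamma\epsilon-3\zeta\Gamma H-h,\qquad h=\frac{M}{\Gamma^2v},\qquad \epsilon=E-Mv .$$

Fix a small $\delta>0$. Give the fluid a small speed $v_0$ along $x$, and take $h(0)=(1+3\delta)h_0$. The constraints are met by changing $H_2-H_3$ and $E$ by $O(v_0)$.

Let $\mathcal Y=(C_I,H_I,E,\ln M)$. There is a $d>0$, independent of small $v_0$, such that while $|\mathcal Y-\mathcal Y(0)|\le d$ and $0<v\le v_0$,

$$h\ge(1+2\delta)h_0,\qquad \gamma\epsilon-3\zeta\Gamma H\le(1+\delta)h_0,\qquad |\dot{\mathcal Y}|\le C(1+h).$$

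Hence $\dot\Gamma\le-c(1+h)$, where $c,C>0$ do not depend on $v_0$. So $d\mathcal Y/d\Gamma$ and $dt/d\Gamma$ are uniformly bounded. Since $\Gamma(0)-1=O(v_0^2)$, the speed reaches zero in a time $O(v_0^2)$, during which $\mathcal Y$ changes by $O(v_0^2)<d$. At that time $M>0$, so $h\to\infty$ and $|R|=|4\epsilon-3h|\to\infty$. ∎

## III. Model Dynamics

We return to the causal law (2). Define

$$r(\rho)=\frac{c_b^2(1+\omega)}{\sqrt{3\beta(1-\eta^2)}}\,\frac{\sqrt\rho}{\xi(\rho)},\qquad F(y)=\sqrt{D(y)}\,\frac{\gamma-y}{y(\kappa-y)},\qquad \psi=\frac{\sqrt{3\epsilon}}{\Gamma H}.$$

By (3), $1/\tau=r\sqrt{3\epsilon D}$, and (8) takes the form

$$(\ln B)'=-\kappa\Theta+r\psi(\kappa-y)F(y),\qquad(\ln V)'=-r\psi\,yF(y).\tag{11}$$

For $0<b<\kappa$, the weighted mean $Z_b=V^{1-b/\kappa}B^{b/\kappa}$ therefore satisfies

$$(\ln Z_b)'=-b\Theta-r\psi(y-b)F(y),\qquad Z_b\le6H^2 .\tag{12}$$

On $(0,\gamma)$ both $\sqrt D/y$ and $(\gamma-y)/(\kappa-y)$ have negative derivative. So $F$ decreases there from $\infty$ to $0$, and it is negative on $(\gamma,\kappa)$.

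Let $r_0=\lim_{\rho\to0}r$. For $0<L<\infty$, define $m\in(0,\gamma)$ by

$$r_0F(m)=1 .\tag{13}$$

Set $m=0$ if $L=\infty$, and $m=\gamma$ if $L=0$. Evaluating $F(2/3)$ shows that $m<2/3$ exactly when $L>L_c$, where

$$L_c=\frac{c_b^2(1+\omega)}{2}\,\frac{3\gamma-2}{3\kappa-2}\,\sqrt{\frac{3-\eta}{\beta(1-\eta^2)}}\;.\tag{14}$$

**Theorem.** *Assume (A1)–(A3). Take any admissible initial data of Bianchi type I–VIII that satisfy the constraints and have $H>0$. If $X_{ij}=0$, the solution exists for all $t\ge0$. If $X_{ij}\neq0$, assume that it does. Then:*

*(i) The solution stays admissible, $\ell\to\infty$, and all causal geodesics are future complete.*

*(ii) If $L>L_c$, then $\Sigma$, $K$, $v$ and $E_X/H^2$ tend to zero, and*

$$q\to\frac{3m}2-1<0,\qquad \omega_{\rm eff}\to-1+\frac{(1+\eta)m}{1-\eta+\eta m}.\tag{15}$$

*Moreover $1-\epsilon/3H^2=O(\ell^{-2+3m+\delta})$ for every $\delta>0$.*

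*(iii) If $L\le L_c$, then $\limsup_{t\to\infty}q\ge0$.*

*(iv) If $L>0$ and $m<6/7$, then $v$ is bounded by a negative power of $\ell$, whether or not the model accelerates.*

The proof takes six steps. The letters $c$ and $C$ denote positive constants that may depend on the solution.

**Step 1. Global existence.** While the solution is admissible, $3H^2\ge E>0$, so $H$ stays positive. Equations (5) and (6), with $P_n\le E$, give $0<1+q\le3$. Hence

$$\frac{H(0)}{1+3H(0)t}\le H\le H(0).\tag{16}$$

Since $(y-\gamma)F(y)\le0$, equation (12) gives $Z_\gamma\ge c\,\ell^{-5\gamma}$. Both $B$ and $V$ are bounded above by (9). They are therefore bounded away from zero on finite time intervals, and admissibility is preserved.

Let $X_{ij}=0$. The relation $M\hat{\mathbf v}/B=\Gamma^{2-\kappa}v\hat{\mathbf v}$ determines the velocity smoothly, because for $\kappa<2$ its right side maps the open unit ball diffeomorphically onto $\mathbb R^3$. The spatial field equations, the momentum equation and (8) thus form a locally Lipschitz system in $t$ for $(\mathsf g,\dot{\mathsf g},M\hat{\mathbf v},B,V)$. The constraints propagate by the contracted Bianchi identity.

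The bounds on $H$ and $\Sigma$ control $\mathsf g$, $\mathsf g^{-1}$ and $\dot{\mathsf g}$ on finite intervals, and $M\le3H^2$. The solution thus stays in a compact set on each finite interval, and so exists for all $t\ge0$.

In either case $\ell\to\infty$ by (16). Completeness follows from a standard estimate (compare [22]). The energy $\mathcal E$ of a causal geodesic, measured by normal observers, obeys

$$(\ln\mathcal E)'\le\max(2\Sigma-1,0)\le\Sigma^2\le\tfrac13(1+q).$$

So $\mathcal E\le CH^{-1/3}\le C(1+t)^{1/3}$, and the affine length $\int dt/\mathcal E$ diverges. This proves (i).

**Step 2. A monotone quantity.** Define

$$W=3H^2-E+M=3H^2(\Sigma^2+K)+E_X+M .$$

The term $M$ is added to control the work done by the tilted fluid. From (5) and (7),

$$W'+2W=-12H^2\Sigma^2-(E_X+3P_X)-M\big[2+(1-v)(\Sigma_v+2A_v)\big].$$

Put $J=M/H^2$. By (9), $J\le3(1-A^2)\le6(1-A)$. Therefore

$$\frac{W'+2W}{H^2}\le-12\Sigma^2+2J\Sigma-2J(1-A)\le-9\Sigma^2-\tfrac13(J-3\Sigma)^2\le0 .$$

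Thus $\ell^2W$ never increases. Since $3H^2-\epsilon=3H^2-E+Mv$, we obtain

$$0\le3H^2-\epsilon\le W\le W(0)\,\ell^{-2}.\tag{17}$$

Isotropization will follow once we know that $\ell H\to\infty$.

**Step 3. The fluid cannot become negligible.** Let $n=0$ if $L<\infty$ and $n=1$ if $L=\infty$. We claim that if $L>0$, or if $\ell H\to\infty$, then

$$\epsilon\ge cH^2,\qquad B\ge cH^{2+n},\qquad H\to0,\qquad r\to r_0 .\tag{18}$$

If $\ell H\to\infty$, the first bound follows from (17). Suppose instead that $L>0$, so that $r$ is bounded along the solution. Put $U=V/H^2$. We have

$$E+3P_n=-2V+(3-2/\kappa)h+2Mv\ge-2V,$$

so $q\ge-U/3$, as in Wald's argument. If $y\ge\gamma$, then $V'\ge0$. If $y<\gamma$, then $\epsilon\le\kappa V/(\kappa-\gamma)$, and (11) gives $(\ln V)'\ge-C\sqrt U$. In both cases

$$(\ln U)'\ge2-\tfrac23U-C\sqrt U .$$

So $U$ increases whenever it is small, and $\epsilon\ge V\ge cH^2$.

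It follows that $\rho\ge cH^2$, and (A3) gives $1/\tau\ge cH^{1+n}$. Put $Y=B/H^{2+n}$. Whenever $Y$ is small enough, $y\le B/\epsilon\le\gamma/2$. Since $H$ decreases, (8) then gives $Y'\ge-10Y+c$. Hence $Y$ has a positive lower bound.

Finally, (6) gives $-\dot H\ge B/2\ge cH^{2+n}$. So $H\to0$, $\rho\to0$ and $r\to r_0$, which proves (18).

**Step 4. A sharp lower bound on the expansion rate.** Let $L>0$ and $\mathcal N=\int_0^N\Theta\,dN$. We show that for every $\bar m\in(m,\gamma)$,

$$H^2\ge c\,e^{-\bar m\mathcal N}.\tag{19}$$

The proof rests on two inequalities, both of which are equalities in the flat isotropic model with $X_{ij}=0$:

$$\psi\le\Theta,\qquad y\psi^2\le2(1+q)\Theta .\tag{20}$$

The first follows from (9):

$$\psi\le3\sqrt{(1-A^2)(1-v^2)}\le3(1-Av)\le\Theta .$$

For the second, put $x=h/H^2\le6$, so that $y\psi^2=3x(1-v^2)$. By (6),

$$\begin{aligned}2(1+q)\Theta-y\psi^2&\ge\big[2A^2+x(1+\tfrac43v^2)\big](3-2Av)-3x(1-v^2)\\&\ge2A^2+x\big(7v^2-2Av-\tfrac83Av^3\big)\\&\ge2A^2+x(4v^2-2Av)\\&\ge A^2(2-x/4)\ge0 .\end{aligned}$$

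Next we choose the weight $b$ in (12).

- If $\eta\ge0$, put $G(y)=(\gamma-y)/(\kappa-y)$ and $\chi=\eta\bar m/D(\bar m)\in[0,1)$.
- If $\eta<0$, put $G(y)=\sqrt{D(y)}\,(\gamma-y)/(\kappa-y)$ and $\chi=0$.

In both cases $\ln G$ is concave on $(0,\gamma)$ and has negative derivative. There is a unique $b\in(0,\bar m)$ with

$$\frac{b}{\bar m(\bar m-b)}=-\frac{d\ln G}{dy}(\bar m),$$

because the left side increases from $0$ to $\infty$ with $b$.

The function $(1-b/y)G(y)$ is log-concave on $(b,\gamma)$ and stationary at $\bar m$. It is nonpositive elsewhere in $(0,\kappa)$. Its maximum is therefore at $\bar m$. For $\eta\ge0$ we also have $D(y)/D(\bar m)=1-\chi+\chi y/\bar m$. In both cases it follows that

$$(y-b)F(y)\le(\bar m-b)F(\bar m)\sqrt{1-\chi+\chi y/\bar m},\qquad0<y<\kappa .\tag{21}$$

Since $r_0F(\bar m)<1$, Step 3 gives $rF(\bar m)\le1$ at late times. Combining (12), (21) and (20), and then using the inequality of arithmetic and geometric means, we find

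$$\begin{aligned}-(\ln Z_b)'&\le b\Theta+(\bar m-b)\sqrt{\Theta\Big[(1-\chi)\Theta+\frac{2\chi(1+q)}{\bar m}\Big]}\\&\le(1-\nu)\bar m\Theta+2\nu(1+q),\end{aligned}$$

where $\nu=\chi(\bar m-b)/(2\bar m)\in[0,\tfrac12)$. As $(\ln H)'=-(1+q)$, the quantity

$$Z_b\,H^{-2\nu}\,e^{(1-\nu)\bar m\mathcal N}$$

is nondecreasing at late times. Together with $Z_b\le6H^2$, this proves (19).

**Step 5. Decay of the tilt.** This step adapts the perfect fluid argument of [16], with (18) and (19) taking the place of a fixed equation of state.

Let $L>0$ and $m<6/7$. Choose $\bar m\in(m,\gamma)$ with $\bar m<6/7$, and with $\bar m\le1/2$ if $L=\infty$. Then $\alpha=2/\bar m-2-n$ exceeds $1/3$. If $M\not\equiv0$, equations (7) and (6) give

$$\big(\ln(MH^\alpha)\big)'\le-\Theta-1+2\Sigma-3\alpha\Sigma^2\le-\Theta-1+\frac1{3\alpha}.$$

We integrate and use $e^{-\mathcal N}\le CH^{2/\bar m}$, which is (19). The result is

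$$M\le CH^{2+n}\ell^{-1+1/(3\alpha)} .$$

By (9) and (18), $v\le M/B\le C\ell^{-1+1/(3\alpha)}$. The exponent is negative, which proves (iv).

In particular $v$ is integrable in $N$, so $\mathcal N=3N+O(1)$. The bound (19) now becomes

$$H^2\ge c\,\ell^{-3\bar m}\qquad\text{for every }\bar m\in(m,\gamma).\tag{22}$$

**Step 6. The final equation of state.** Let $L\in[0,\infty]$ and suppose that $\ell H\to\infty$. We show that $y\to m$.

By (17), $W/H^2\to0$ and $\epsilon/3H^2\to1$. If $L<\infty$, then (9) and (18) give $v\le CM/H^2\to0$. If $L=\infty$, then $v\to0$ by Step 5. In both cases $\psi\to3$ and $\Theta\to3$.

Define

$$z=\frac1\kappa\ln\frac BV=\phi(y)+\ln\Gamma,\qquad\phi(y)=\frac1\kappa\ln\frac{\kappa y}{\kappa-y}.$$

The function $\phi$ increases from $-\infty$ to $\infty$ on $(0,\kappa)$. By (11),

$$z'=-\Theta+r\psi F(y).\tag{23}$$

Fix $y_1\in(m,\kappa)$. Since $r\to r_0$ and $F$ decreases where it is positive, $z'\le-c$ at all late times at which $y\ge y_1$. Also $z-\phi(y)\to0$. So for each $\delta>0$, $z$ eventually falls below $\phi(y_1)+\delta$ and stays there. Hence $\limsup y\le y_1$.

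If $m>0$, fix $y_1\in(0,m)$. Then $z'\ge c$ at all late times at which $y\le y_1$, and the same argument gives $\liminf y\ge y_1$. Thus $y\to m$, and (6) gives $q\to\frac32m-1$.

Now let $L>L_c$, so that $m<2/3$. Taking $\bar m<2/3$ in (22) gives $\ell H\to\infty$. Statement (ii) follows from the limits just found, together with (3), (17) and (22).

Finally let $L\le L_c$, and suppose that $\limsup q<0$. Since $(\ln(\ell H))'=-q$, we again have $\ell H\to\infty$. Then $q\to\frac32m-1\ge0$, a contradiction. This proves (iii) and completes the proof. ∎

In case (ii), $\Sigma$ is integrable in $N$. Hence $\ell^{-2}\mathsf g_{IJ}$ converges to a nondegenerate metric, and the whole spatial curvature tensor is $O(\ell^{-2})=o(H^2)$.

For the power laws commonly used for $\xi$, the rates can be found exactly. Below, $f\sim cg$ means that $f/g$ has a finite positive limit.

**Corollary.** *Let $\xi=\xi_0\rho^s$ with $\xi_0>0$ and $s\ge0$.*

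*(a) If $s<1/2$, every solution has $\omega_{\rm eff}\to-1$ from above, and*

$$\ln\ell\sim c\,t^{(1-2s)/(2-2s)} .$$

*(b) If $s=1/2$ and $\xi_0>L_c$, every solution has*

$$\ell\sim c\,t^{2/(3m)},\qquad1-\epsilon/3H^2=O(\ell^{3m-2}).$$

*Every tilted solution has $v\sim c\,\ell^{3m-4}$. In all types other than I and VII$_0$, $K\sim c\,\ell^{3m-2}$, so the exponent $3m-2$ is optimal.*

*(c) In all remaining cases, $\limsup q\ge0$ for every solution.*

*Proof.* (a) Here $m=0$, so $y\to0$, $q\to-1$ and $1/\tau\sim cH^{2-2s}$. By (8), the ratio $Y=B/H^{3-2s}$ obeys

$$Y'=-(3\kappa+o(1))Y+c+o(1).$$

It therefore has a positive limit. Equation (6) gives $-\dot H=h/2+O(W)$. By (17), and (22) with small $\bar m$, we have $W=o(H^3)$. Hence $-\dot H\sim cH^{3-2s}$, and two integrations give the claim.

(b) Now $r=r_0$ is constant, and $v$ and $W/H^2$ decay exponentially in $N$. Equation (23) reads

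$$z'=3\big[r_0F(\phi^{-1}(z))-1\big]+O(e^{-\delta N})$$

for some $\delta>0$. We know that $z\to\phi(m)$ and that $dF/dy<0$ at $m$, so the convergence is exponential. By (6), $1+q-\frac32m$ is then integrable in $N$. This gives $H\sim c\,\ell^{-3m/2}$, and the displayed rates follow by integration and from (17).

For a tilted solution, (7) gives $M\sim c\,\ell^{-4}$, so $v=M/(h\Gamma^2)\sim c\,\ell^{3m-4}$. Also $\ell^2\,{}^3R$ tends to the scalar curvature of the limit of $\ell^{-2}\mathsf g_{IJ}$. That curvature is negative outside types I and VII$_0$.

(c) Here $L\le L_c$, so part (iii) of the theorem applies. ∎

## IV. Results and Discussion

The late time acceleration sought in [5] for one prescribed metric holds, with causal viscosity, for all admissible expanding data in Bianchi types I–VIII. The initial shear, curvature, tilt and rotation are unrestricted, and ordinary matter may be present. The exact condition is $L>L_c$, with $L_c$ given by (14). This threshold is the same as in the flat isotropic model, so anisotropy and tilt neither raise nor lower it. For pressureless matter in GR it is

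$$L_c=\sqrt{\frac3{8\pi}}\;\frac{c_b^2}{2(1+3c_b^2)} .$$

The final equation of state (15) depends on the coupling and the transport coefficients, but not on the initial data or the Bianchi type. For $\xi\propto\sqrt\rho$ the end state is power-law quintessence. As $\xi_0$ runs from $L_c$ to $\infty$, the root $m$ of (13) takes every value in $(0,2/3)$. For $\eta\ge0$, the late time range $-0.88\le\omega_{\rm eff}\le-0.86$ quoted in [5] is therefore reached for an explicit interval of $\xi_0$. A constant viscous coefficient, however small, gives $\ln\ell\sim c\sqrt t$, which is intermediate inflation in the sense of Barrow [23].

The viscous fluid satisfies $|\bar p|<\rho$ at all times. The null, weak and dominant energy conditions thus hold throughout, and there is no phantom phase or future singularity. Above the threshold, the effective source in (1) eventually violates the strong energy condition.

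Compared with Wald's theorem, no cosmological constant is needed, and the velocity of the viscous fluid is also shown to decay. The decay holds even when the squared signal speed exceeds $1/3$, where a perfect fluid with a cosmological constant develops extreme tilt [14]. Compared with the theorem of Coley and Hervik, the pressure is a dynamical variable and may start positive. The new tools are the monotonicity of $\ell^2W$ and the inequalities (20), which carry the isotropic threshold over to arbitrary tilt without loss.

The theorem concerns homogeneous space-times and linear $f$. It does not cover type IX, or the range $-8\pi\le\mu<0$, in which the coefficient of $T_{ij}$ in the field equations is not positive. It is specific to the law (2), so it does not settle the conjecture of [18], which involves other transport equations and shear viscosity. The accelerating state is far from equilibrium, where (2) should be regarded as a causal phenomenological model. We have made no comparison with observational data.
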